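# Sharp isoperimetric inequalities for fusion algebras: $L^2$-Betti numbers, $q$-deformations and free unitary quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krajczok and Skalski introduced uniform Følner and Kazhdan constants of fusion algebras. They left open their values for the $q$-deformations $G_q$ and the free unitary quantum groups $U_F^+$, and asked for a relation with the first $L^2$-Betti number. We compute all six missing constants. We also prove sharp lower bounds for the Følner constants and the growth rate of every finitely generated rigid C\*-tensor category with infinitely many simple objects, in terms of its first $L^2$-Betti number.

## 1. Introduction

### Definitions

We follow [KS]. Let $(R,d)$ be a fusion algebra with basis $I$, unit $e$ and structure constants $N_{\alpha\beta}^\gamma$. For $A\subseteq I$ put $|A|=\sum_{\alpha\in A}d(\alpha)^2$. Generating sets $X\subseteq I$ are always finite and symmetric. Given $X$, set
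$$A^+=A\cup\bigcup_{\alpha\in A,\,x\in X}\operatorname{supp}(\alpha x),\qquad A^\circ=\{\alpha\in A:\operatorname{supp}(\alpha x)\subseteq A\text{ for all }x\in X\}.$$
By Frobenius reciprocity, the boundary and inner boundary of [KS] are $A^+\setminus A^\circ$ and $A\setminus A^\circ$. Let $B_X(n)$ be the ball of radius $n$, and let $L$ be the left regular representation on $\ell^2(I)$. Define
$$\mathrm{Føl}_X=\inf_A\frac{|A^+|-|A^\circ|}{|A|},\qquad \mathrm{Føl}^{\rm inn}_X=\inf_A\frac{|A|-|A^\circ|}{|A|},$$
$$\omega_X=\lim_n|B_X(n)|^{1/n},\qquad K_X=\inf_{\|\xi\|=1}\max_{x\in X}\frac{\|L(x)\xi-d(x)\xi\|}{d(x)},$$
where $A$ runs over nonempty finite sets. The right regular representation $L'$, used in [KS], is unitarily equivalent to $L$. The uniform invariants $\mathrm{Føl}$, $\mathrm{Føl}^{\rm inn}$, $\omega$ and $K$ are the infima over $X$.

We write $[m]=(q^{-m}-q^m)/(q^{-1}-q)$, with $[m]=m$ if $q=1$. The sequence $[m]/m$ is nondecreasing.

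### Previous results

Krajczok and Skalski [KS] proved
$$\mathrm{Føl}^{\rm inn}\le\mathrm{Føl},\qquad K^2\le\mathrm{Føl},\qquad \mathrm{Føl}^{\rm inn}\le1-1/\omega .$$
They computed all four invariants for $SU_q(2)$ and $SO_q(3)$. For general $G_q$ and for $U_F^+$ they computed only $\omega$.

For finitely generated groups, Lyons, Pichot and Vassout [LPV] proved that the uniform edge-isoperimetric constant is at least $2\beta_1^{(2)}$. Their spanning forest argument also applies to the outer vertex boundary; see [LP, Chapter 10]. In the quantum setting, $L^2$-Betti numbers of positive degree are known to vanish under amenability [Ky, PSV].

The introduction of [KS] poses two open questions: to find an analogue of the inequality of [LPV] for tensor categories, and to compute the invariants of $U_F^+$. I know of no later progress on these questions or on the missing constants of $G_q$.

### New results

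**Theorem A.** *Let $\mathcal C$ be a rigid C\*-tensor category with simple unit and infinitely many simple objects. Equip its fusion algebra with the intrinsic dimension, and put $\beta=\beta_1^{(2)}(\mathcal C)$. For every generating set $X$ and every nonempty finite $A\subseteq I$,*
$$|A^+|\ge(1+2\beta)|A|+2 .$$
*Consequently, if $\mathcal C$ is finitely generated,*
$$\omega\ge1+2\beta,\qquad \mathrm{Føl}^{\rm inn}\ge\frac{2\beta}{1+2\beta},\qquad \mathrm{Føl}\ge\frac{4\beta(1+\beta)}{1+2\beta}.$$
*These three bounds are equalities for free groups.*

**Theorem B.** *Let $F\in GL_N(\mathbb C)$, $N\ge2$, be normalised by $\operatorname{Tr}(F^*F)=\operatorname{Tr}((F^*F)^{-1})=\Delta$. Write $\Delta=q+q^{-1}$ with $0<q\le1$, and put $\theta=2q^{-2}+2+q^2$. For $R(U_F^+)$,*
$$\mathrm{Føl}=\theta,\qquad \mathrm{Føl}^{\rm inn}=1-\frac1\theta,\qquad K^2=\max_{0<r\le1}\varphi(r),$$
*where*
$$\varphi(r)=\Big(\frac{1-r}{1+r}\Big)^2-\frac{(1-r)(1-2r)}{2\Delta^2r}.$$
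*The canonical generating set attains all three infima.*

For example, $U_2^+$ has $\mathrm{Føl}=5$, $\mathrm{Føl}^{\rm inn}=4/5$ and $K\approx0.418$.

**Theorem C.** *Let $G$ be a simply connected semisimple compact Lie group and $0<q<1$. For every generating set $X$ of $R(G_q)$,*
$$\mathrm{Føl}_X=\omega_X-\frac1{\omega_X},\qquad \mathrm{Føl}_X^{\rm inn}=1-\frac1{\omega_X},\qquad K_X=\max_{\lambda\in X}\Big(1-\frac{\dim\lambda}{d(\lambda)}\Big).$$
*Hence $\mathrm{Føl}=\omega-1/\omega$ and $\mathrm{Føl}^{\rm inn}=1-1/\omega$. If $G$ is simple, then $K=1-\dim\mu/d(\mu)$, with $\mu$ as in the table below. In general, $K$ is the maximum of its values on the simple factors.*

| Type | $\omega$, from [KS] | $\mu$ |
|---|---|---|
| $A_N$ | $q^{-2N}$ | defining, of dimension $N+1$ |
| $B_N$ | $q^{-2N^2}$ | spin, of dimension $2^N$ |
| $C_N$ | $q^{-4N}$ | defining, of dimension $2N$ |
| $D_N$ | $q^{-N(N-1)}$ | half-spin, of dimension $2^{N-1}$ |
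| $E_6,E_7,E_8$ | $q^{-32},q^{-54},q^{-116}$ | of dimension $27,56,248$ |
| $F_4,G_2$ | $q^{-44},q^{-20}$ | of dimension $26,7$ |

The number $d(\mu)$ is given by the product formula (1) below.

We also strengthen the first two general inequalities of [KS] to
$$K^2\le2\,\mathrm{Føl}^{\rm inn}\le\mathrm{Føl}.$$
For groups, the first of these is stated in [A, Proposition 2.4]. The authors of [KS] remark that it was not clear how to obtain it.

## 2. The expansion constant

Put $\kappa_X=\inf_A|A^+|/|A|\ge1$.

**Proposition 1.** *For every fusion algebra with generating set $X$:*

1. $\mathrm{Føl}_X^{\rm inn}=1-1/\kappa_X$.
2. $\mathrm{Føl}_X\ge\kappa_X-1/\kappa_X\ge2\,\mathrm{Føl}_X^{\rm inn}$.
3. $\kappa_X\le\omega_X$. *If equality holds, then* $\mathrm{Føl}_X=\omega_X-1/\omega_X$.
4. $K_X^2\le2\,\mathrm{Føl}^{\rm inn}_X$.

*Proof.* Since $(A^\circ)^+\subseteq A$, we have $|A^\circ|\le|A|/\kappa_X$. This gives "$\ge$" in (1) and the first inequality in (2). For "$\le$" in (1), take $A=B^+$ and use $B\subseteq(B^+)^\circ$. The identity $\kappa-1/\kappa=(1+\kappa)(1-1/\kappa)$ finishes (2).

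For (3), put $b_n=|B_X(n)|$. As $B_X(n)^+=B_X(n+1)$, we have $b_{n+1}\ge\kappa_Xb_n$, so $\kappa_X\le\omega_X$. Suppose equality holds. Then $c_n=b_n/\omega_X^n$ is nondecreasing and $c_n^{1/n}\to1$. Hence $c_{n+1}/c_{n-1}\to1$ along a subsequence. Since $B_X(n-1)\subseteq B_X(n)^\circ$, along that subsequence
$$\mathrm{Føl}_X\le\frac{b_{n+1}-b_{n-1}}{b_n}\longrightarrow\omega_X-\frac1{\omega_X}.$$
The reverse inequality is (2).

For (4), let $p_x(\eta,\gamma)=N_{\eta x}^\gamma d(\gamma)/(d(\eta)d(x))$. This kernel is stochastic and satisfies $d(\eta)^2p_x(\eta,\gamma)=d(\gamma)^2p_{\bar x}(\gamma,\eta)$. The vector $\xi=\sum_{\alpha\in A}d(\alpha)\delta_\alpha$ has $\|\xi\|^2=|A|$, and for $x\in X$,
$$\begin{aligned}
\frac{\|L'(x)\xi-d(x)\xi\|^2}{d(x)^2}&=\sum_\eta d(\eta)^2\,|p_x(\eta,A)-1_A(\eta)|^2\\
&\le\sum_{\eta\in A}d(\eta)^2p_x(\eta,A^c)+\sum_{\eta\notin A}d(\eta)^2p_x(\eta,A)\\
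&=\sum_{\eta\in A}d(\eta)^2\big(p_x(\eta,A^c)+p_{\bar x}(\eta,A^c)\big)\le2|A\setminus A^\circ|.\qquad\blacksquare
\end{aligned}$$

## 3. Proof of Theorem C

Here $I$ is the set of dominant integral weights, and the fusion rules are those of $G$. Let $\rho$ be the Weyl vector, and normalise short roots to have squared length $2$. We use two formulas from [KS, §6]:
$$d(\lambda)=\prod_{\alpha>0}\frac{[\langle\lambda+\rho,\alpha\rangle]}{[\langle\rho,\alpha\rangle]},\qquad \omega_X=\max_{\nu\in X}q^{-4\langle\nu,\rho\rangle}.\tag{1}$$

**Følner constants.** Let $\nu\in X$ attain the maximum in (1). Since $[m+k]\ge q^{-k}[m]$ for $m,k\ge0$, and $\sum_{\alpha>0}\alpha=2\rho$, we have
$$d(\lambda+\nu)^2\ge\omega_X\,d(\lambda)^2 .$$
The weight $\lambda+\nu$ is a constituent of $\lambda\otimes\nu$, so $A+\nu\subseteq A^+$. Thus $\kappa_X\ge\omega_X$, and Proposition 1 gives both Følner formulas.

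**The constant $K_X$.** Characters identify $\ell^2(I)$ with the class functions in $L^2(G)$, and $L(\lambda)$ with multiplication by $\chi_\lambda$. Since $|\chi_\lambda|\le\dim\lambda\le d(\lambda)$, every unit vector $\xi$ satisfies
$$\|L(\lambda)\xi-d(\lambda)\xi\|\ge d(\lambda)-\dim\lambda .$$
Normalised indicator functions of shrinking conjugation-invariant neighbourhoods of the identity attain this bound in the limit, simultaneously for all $\lambda\in X$. This proves the formula for $K_X$.

**Minimising over $X$.** Put $r(\lambda)=d(\lambda)/\dim\lambda\ge1$. Write $\lambda\succeq\nu$ if $\lambda-\nu$ is a nonnegative real combination of simple roots. We claim that for dominant weights
$$\lambda\succeq\nu\ \Longrightarrow\ r(\lambda)\ge r(\nu).\tag{2}$$
Let $t=-\log q$. By (1) and Weyl's dimension formula, $r(\lambda)=\Psi(\lambda+\rho)/\Psi(\rho)$, where
$$\Psi(v)=\prod_{\alpha>0}\frac{\sinh(t\langle v,\alpha\rangle)}{t\langle v,\alpha\rangle}.$$
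The function $\sinh(u)/u=\frac12\int_{-1}^1e^{us}ds$ is even and log-convex, so $\Psi$ is Weyl-invariant and convex. If $\lambda\succeq\nu$, then $\nu+\rho$ lies in the convex hull of the Weyl orbit of $\lambda+\rho$ [H, Chapter 8]. This proves (2).

Suppose $G$ is simple, with weight lattice $P$ and root lattice $Q$. We use the following standard facts [S]. Each nonzero class in $P/Q$ contains a unique minuscule weight, which lies below every dominant weight of that class. Every nonzero dominant weight in $Q$ lies above the short dominant root.

A generating set $X$ contains a nonzero weight, and its classes generate $P/Q$. We show that some $\lambda\in X$ has $r(\lambda)\ge r(\mu)$.

* **$A_N$.** Every dominant weight is $\succeq0$, so a nonzero $\lambda$ satisfies $\lambda\succeq\varpi_k$ for some fundamental weight $\varpi_k$. By conjugation we may assume $k\le(N+1)/2$. With $s(m)=[m]/m$,
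$$r(\varpi_k)=\prod_{j=1}^k\frac{s(N+2-j)}{s(j)}\ge s(N+1)=r(\varpi_1).$$
* **$C_N$.** A nonzero dominant weight has integer coordinates $\lambda_1\ge\dots\ge\lambda_N\ge0$ with $\lambda_1\ge1$. Thus $\lambda\succeq(1,0,\dots,0)=\mu$.
* **$B_N,E_6,E_7$.** Some $\lambda\in X$ lies outside $Q$, so $\lambda\succeq\mu$ or $\lambda\succeq\bar\mu$.
* **$D_N$.** The vector class does not generate $P/Q$, so some $\lambda\in X$ lies above a half-spin weight. The two half-spin weights have the same value of $r$, by diagram symmetry.
* **$E_8,F_4,G_2$.** Here $P=Q$, and $\mu$ is the short dominant root.

Conversely, take $X=\{\mu,\bar\mu\}$, or both half-spin weights in type $D_N$. The sum of these representations is self-conjugate. It is faithful because its classes generate $P/Q$. Hence $X$ is generating, and $K=1-1/r(\mu)$.

For a product of simple groups, $r(\lambda_1\boxtimes\dots\boxtimes\lambda_l)=\prod_i r(\lambda_i)\ge\max_i r(\lambda_i)$. A generating set projects to a generating set of each factor, and a union of generating sets of the factors generates the product. So $K$ is the maximum over the factors. $\blacksquare$

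## 4. The Følner constants of $U_F^+$

We recall the following from [B] and [KS, §7]. The set $I$ is the free monoid on $a$ and $b=\bar a$. Conjugation reverses a word and interchanges the letters. The fusion rules are
$$x\otimes y=\bigoplus_{x=uc,\ y=\bar cv}uv .\tag{3}$$
In Sections 4 and 5, juxtaposition of words means concatenation. If the maximal alternating blocks of $w$ have lengths $k_1,\dots,k_m$, then
$$d(w)=\prod_i[k_i+1].\tag{4}$$

Let $X_0=\{a,b\}$. Words of even length span a subring, so every generating set contains a word $x$ of odd length. The middle letters of $x$ and $\bar x$ differ; in particular $x\ne\bar x$.

Let $k(w)$ be the length of the last block of $w$, with $k(e)=0$. One of the two letters, when appended to $w$, starts a new block and multiplies $d(w)$ by $\Delta=[2]$. The other multiplies $d(w)$ by $[k+2]/[k+1]$, where $k=k(w)$. Since $[k+2]=q^{-1}[k+1]+q^{k+1}$, the numbers
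$$\varepsilon_k=\frac{[k+2]^2}{[k+1]^2}-q^{-2}$$
are positive and tend to $0$. In particular, appending any letter multiplies the dimension by at least $q^{-1}$. As $\theta=\Delta^2+q^{-2}$,
$$d(wa)^2+d(wb)^2=(\theta+\varepsilon_{k(w)})\,d(w)^2 .\tag{5}$$
We also have
$$\Delta^2\varepsilon_1=[3]^2-q^{-2}[2]^2=2+2q^2+q^4>1.\tag{6}$$

**Lemma 2.** *For every generating set $X$ and every finite $A$,*
$$|A^+|\ge\theta|A|+|A^\circ|.$$

*Proof.* Choose $x\in X$ of odd length $n$. The sets of concatenations $Ax$ and $A\bar x$ are disjoint subsets of $A^+$, so
$$|A^+|\ge\sum_{w\in A}\big(d(wx)^2+d(w\bar x)^2\big).$$

Suppose $n=1$. By (5), the right side is $\theta|A|+\sum_{w\in A}\varepsilon_{k(w)}d(w)^2$. For $v\in A^\circ$, let $v'$ be $v$ with its last letter repeated, and put $e'=a$. The map $v\mapsto v'$ is an injection of $A^\circ$ into $A$, with $k(v')=1$ and $d(v')=\Delta d(v)$. By (6),
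$$\sum_{w\in A}\varepsilon_{k(w)}d(w)^2\ge\Delta^2\varepsilon_1|A^\circ|\ge|A^\circ|.$$

Suppose $n\ge3$. It suffices to show that $d(wx)^2+d(w\bar x)^2\ge2\Delta^2d(w)^2$, because $2\Delta^2\ge\theta+1$. If $x$ is not alternating, both $x$ and $\bar x$ contain a doubled letter. Then $d(wx)$ and $d(w\bar x)$ are both at least $\Delta d(w)$. If $x$ is alternating, then $x$ and $\bar x$ begin with different letters. One of them starts a new block when appended to $w$, and so multiplies $d(w)$ by $[n+1]\ge[4]\ge2\Delta$. $\blacksquare$

Thus $\mathrm{Føl}_X\ge\theta$ and $\kappa_X\ge\theta$ for all $X$.

For the reverse inequalities take $X_0$. Let $A_n=\{e,a,ab,aba,\dots\}$ consist of the prefixes of $abab\cdots$ of length at most $n$. Then $A_n^+=\{e\}\sqcup A_na\sqcup A_nb$, so (5) gives
$$\frac{|A_n^+|}{|A_n|}=\theta+\frac{1+\sum_{k=0}^n\varepsilon_k[k+1]^2}{\sum_{k=0}^n[k+1]^2}\longrightarrow\theta .$$
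Hence $\mathrm{Føl}_{X_0}=\kappa_{X_0}=\theta$. Together with Proposition 1(1), this proves the Følner formulas of Theorem B.

## 5. The Kazhdan constant of $U_F^+$

Define isometries $S_u\delta_w=\delta_{uw}$, and let $x[j]$ denote the prefix of $x$ of length $j$. If $x$ has length $n$, then (3) reads
$$L(x)=\sum_{j=0}^nS_{x[j]}S^*_{\bar x[n-j]} .\tag{7}$$

### The canonical generating set

Put $c=L(a)=S_a+S_b^*$ and
$$H_1=(c-\Delta)^*(c-\Delta),\qquad H_2=(c-\Delta)(c-\Delta)^*,\qquad M=H_1+H_2 .$$
By the Toeplitz–Hausdorff theorem, the set of pairs $(\langle H_1\xi,\xi\rangle,\langle H_2\xi,\xi\rangle)$ with $\|\xi\|=1$ is convex. It is symmetric in the two coordinates, because interchanging the letters $a,b$ conjugates $c$ to $c^*$. Therefore
$$2\Delta^2K_{X_0}^2=\min\sigma(M).\tag{8}$$

Let $V=S_a+S_b$ and $W=S_aS_b+S_bS_a$, and let $p$ be the projection onto $\mathbb C\delta_e$. Then $V^*V=W^*W=2$ and $V^*W=V$. Using $S_aS_a^*+S_bS_b^*=1-p$, we find
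$$M+p=2\Delta^2+3-2\Delta(V+V^*)+W+W^*.\tag{9}$$
We factor this operator explicitly, in the spirit of Popescu's noncommutative Fejér–Riesz theorem [P]. Set
$$B_r=1-\frac{2\Delta r}{1+r}V+rW\qquad(r\ge0).$$
For $r>0$, expanding gives
$$r^{-1}B_r^*B_r=\frac1r+2r+\frac{8\Delta^2r}{(1+r)^2}-2\Delta(V+V^*)+W+W^*,$$
and hence
$$M+p=r^{-1}B_r^*B_r+2\Delta^2\varphi(r).\tag{10}$$

*Lower bound.* The operator $M$ commutes with $L'(a)+L'(b)=U+U^*$, where $U\delta_w=\delta_{wa}+\delta_{wb}$. The isometry $U/\sqrt2$ increases word length, so it is a multiple of the unilateral shift. Thus $U+U^*$ has no eigenvectors, and $M$ has no eigenvalue of finite multiplicity. It follows that
$$\sigma(M)=\sigma_{\rm ess}(M)=\sigma_{\rm ess}(M+p).$$
By (10), $\min\sigma(M)\ge2\Delta^2\varphi(r)$ for every $r>0$.

*Upper bound.* An operator that is bounded below and is a norm limit of invertible operators is invertible. Suppose every $B_r$ were bounded below. Then $\{r:B_r\text{ is invertible}\}$ would be open and closed in $[0,\infty)$ and would contain $0$. So every $B_r$ would be invertible, and so would $W=\lim_{r\to\infty}B_r/r$. This is false, since $\delta_e$ is orthogonal to the range of $W$.

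Hence some $B_r$ with $r>0$ is not bounded below. For that $r$, (10) gives $\min\sigma(M)\le2\Delta^2\varphi(r)$.

Finally, $\varphi(r)-\varphi(1/r)=(r^{-1}-r)/(2\Delta^2)\ge0$ for $r\le1$. By (8),
$$K_{X_0}^2=\max_{0<r\le1}\varphi(r).$$

We also need a simple estimate of this number. The vectors $\eta_n=(V/\sqrt2)^n\delta_e$ are orthonormal, with $\langle V\eta_n,\eta_{n+1}\rangle=\sqrt2$ and $\langle W\eta_n,\eta_{n+2}\rangle=1$. Test (9) on $n^{-1/2}(\eta_1+\dots+\eta_n)$ and let $n\to\infty$. This gives $\min\sigma(M)\le2\Delta^2-4\sqrt2\Delta+5$. Since $\Delta\ge2$, the right side is at most $2(\Delta-1)^2$. Thus
$$K_{X_0}\le1-1/\Delta .\tag{11}$$

### Other generating sets

If $X\supseteq X_0$, then $K_X\ge K_{X_0}$. Otherwise $X$ contains a word $x$ of odd length $n\ge3$. By (11), it suffices to prove $K_X\ge1-1/\Delta$ in this case.

Pairing the terms $j$ and $n-j$ in (7) gives
$$L(x)+L(x)^*=\sum_{0\le j<n/2}(C_j+C_j^*),\qquad C_j=S_{x[j]}S^*_{\bar x[n-j]}+S_{\bar x[j]}S^*_{x[n-j]} .$$
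For $j<n/2$, the prefixes $x[n-j]$ and $\bar x[n-j]$ contain the middle letters, so they are distinct. The two summands of $C_j$ therefore have orthogonal initial spaces, and $\|C_j\|\le\sqrt2$. Thus $\|\operatorname{Re}L(x)\|\le(n+1)/\sqrt2$, which yields
$$K_X\ge1-\frac{n+1}{\sqrt2\,d(x)} .\tag{12}$$

*Case 1: $x$ is not alternating.* Then $x$ has at least two blocks. Using (4) and $[k+1]\ge(k+1)\Delta/2$ for $k\ge1$, we get
$$d(x)\ge\frac\Delta2\prod_i(k_i+1)\ge\frac\Delta2(k_1+1)(n-k_1+1)\ge n\Delta .$$
As $n+1<\sqrt2\,n$, (12) gives the claim.

*Case 2: $x$ is alternating and $\Delta\ge11/5$.* Then
$$\frac{d(x)}{n+1}\ge\frac{[4]}4=\frac{\Delta(\Delta^2-2)}4>\frac\Delta{\sqrt2},$$
because $\Delta^2-2\ge2.84>2\sqrt2$. Again (12) gives the claim.

*Case 3: $x$ is alternating and $\Delta\le11/5$.* We may assume that $x$ begins with $a$ and $\bar x$ begins with $b$. Let $E$ project onto the span of the words beginning with $a$. By (7),
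$$(1-E)L(x)=(1-E)S_{\bar x}^*,\qquad EL(\bar x)=ES_x^* .$$
For a unit vector $\xi$, put $\eta=(1-E)S_{\bar x}^*\xi+ES_x^*\xi$. Then $\|\eta\|^2\le\|S_{\bar x}^*\xi\|^2+\|S_x^*\xi\|^2\le1$. Consequently
$$\|d(x)\xi-L(x)\xi\|^2+\|d(x)\xi-L(\bar x)\xi\|^2\ge\|d(x)\xi-\eta\|^2\ge(d(x)-1)^2 .$$
Since $d(x)\ge[4]\ge2\Delta$, we obtain
$$K_X\ge\frac1{\sqrt2}\Big(1-\frac1{2\Delta}\Big)\ge1-\frac1\Delta .$$
The last inequality is equivalent to $\Delta\le(3+\sqrt2)/2=2.207\ldots$, which holds. This completes the proof of Theorem B. $\blacksquare$

## 6. Proof of Theorem A

We count dimensions of restrictions of cocycles, following the idea of Cheeger and Gromov [CG] and [LPV, §2]. Lemma 5 transfers this count to tensor categories. Lemma 6 supplies the sharp factor $2$, which [LPV] obtains from random forests.

### The tube algebra

We use the conventions and facts in [KRVV, §2], which come from [PSV]. Juxtaposition now means tensor product, and $(U,U')$ is the space of morphisms $U'\to U$. Fix standard solutions $s_\alpha\in(\alpha\bar\alpha,e)$ and $t_\alpha\in(\bar\alpha\alpha,e)$ of the conjugate equations.

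Write $\operatorname{Tr}$ for the categorical trace, $\|T\|_2^2=\operatorname{Tr}(T^*T)$, and $\operatorname{tr}$ for the ordinary trace of a linear map. For $\gamma\in I$, let $\mathcal B(U,\gamma)$ be a maximal family of isometries $\gamma\to U$ with orthogonal ranges.

For objects $Y,Y'$ put
$$\mathcal A(Y,Y')=\bigoplus_{\alpha\in I}(Y\alpha,\alpha Y').$$
The product of $V\in(Y\zeta,\zeta Y')$, $\zeta\in I$, and $g\in\mathcal A(Y',Y'')$ is
$$(V\cdot g)_\gamma=\sum_{\alpha\in I}\ \sum_{w\in\mathcal B(\zeta\alpha,\gamma)}(1_Y\otimes w^*)(V\otimes1_\alpha)(1_\zeta\otimes g_\alpha)(w\otimes1_{Y''}).\tag{13}$$
The tube algebra is $\mathcal A=\bigoplus_{i,j\in I}\mathcal A(i,j)$, with local units $p_i=1_i$. Decomposing $Y$ and $Y'$ into simple objects identifies $\mathcal A(Y,Y')$ with a space of matrices over $\mathcal A$.

There is an involution $\#$ and a trace $\tau(V)=\operatorname{Tr}(V_e)$ on $\mathcal A(Y,Y)$, and
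$$\tau(g^\#\cdot g)=\sum_\alpha d(\alpha)^{-1}\|g_\alpha\|_2^2 .\tag{14}$$
The counit $\varrho:\mathcal A\to\mathbb C$ equals $d$ on $\mathcal A(e,e)=\mathbb C[I]$ and vanishes on the other corners. With $\mathcal M=\mathcal A''$, one defines
$$\beta_1^{(2)}(\mathcal C)=\dim_{\mathcal M}\operatorname{Ext}^1_{\mathcal A}\big(\mathbb C,\ \operatorname{span}_ip_iL^2(\mathcal A)\big).$$
Here $\dim_{\mathcal M}$ is Lück's dimension, which is additive on short exact sequences. We use left $\mathcal A$-modules; applying $\#$ gives the right-module convention of [KRVV].

Let $H(Y,j)$ be the completion of $\mathcal A(Y,j)$ for the norm (14), and let $H(Y)=\bigoplus_{j\in I}H(Y,j)$. This is a right Hilbert $\mathcal M$-module, isomorphic to a finite sum of modules $p_iL^2(\mathcal A)$. Its commutant $\mathcal M_Y$ is the weak closure of $\mathcal A(Y,Y)$. For a projection $P\in\mathcal M_Y$ we have $\dim_{\mathcal M}PH(Y)=\tau(P)$.

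We embed $H(Y,j)$ in $\widehat{\mathcal A}(Y,j)=\prod_\alpha(Y\alpha,\alpha j)$. For fixed $\gamma$ the sum (13) is finite, so left multiplication extends associatively to these products. By (14), the pairing $(u,g)\mapsto\tau(u\cdot g)$ identifies $\widehat{\mathcal A}(Y,j)$ with the algebraic dual of $\mathcal A(j,Y)$.

### Cocycles are gradients

Let $F_j=\prod_\alpha(\alpha,\alpha j)$. Extend $f\in F_j$ naturally to all objects by
$$f_U=\sum_\alpha\sum_{v\in\mathcal B(U,\alpha)}vf_\alpha(v^*\otimes1_j)\in(U,Uj).$$
Put $\hat f=(d(\alpha)f_\alpha)_\alpha\in\widehat{\mathcal A}(e,j)$. Let $\mathbf 1\in F_e$ be the family of identity morphisms.

From now on $Y=\bigoplus_{x\in X}\bar xx$. Define $D=(D_x)_{x\in X}\in\mathcal A(Y,e)$ by
$$D_x=(1_{\bar x}\otimes s_x)-t_x\in\mathcal A(\bar xx,e).$$
The first term lies in the component indexed by $\bar x$, and the second in the component indexed by $e$. Write $\nabla f=D\cdot\hat f$.

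**Lemma 3.** *For $f\in F_j$,*
$$(D_x\cdot\hat f)_\gamma=d(\gamma)\big(1_{\bar x}\otimes(f_{x\gamma}-1_x\otimes f_\gamma)\big)(t_x\otimes1_{\gamma j}).$$
*In the norm (14), therefore,*
$$\|(\nabla f)_\gamma\|^2=d(\gamma)\sum_{x\in X}\|f_{x\gamma}-1_x\otimes f_\gamma\|_2^2 .\tag{15}$$
*The kernel of $\nabla$ on $F_j$ is $0$ if $j\ne e$, and $\mathbb C\mathbf 1$ if $j=e$.*

*Proof.* Put $m=(d(\gamma)/d(\alpha))^{1/2}$. By Frobenius reciprocity, as $v$ runs through $\mathcal B(x\gamma,\alpha)$, the morphisms
$$w=m(1_{\bar x}\otimes v^*)(t_x\otimes1_\gamma)$$
form a family $\mathcal B(\bar x\alpha,\gamma)$. The conjugate equations give $(1_x\otimes w^*)(s_x\otimes1_\alpha)=mv$. For $V=1_{\bar x}\otimes s_x$ and $g=\hat f$, the $(\alpha,w)$-term of (13) is therefore
$$d(\gamma)\big(1_{\bar x}\otimes vf_\alpha(v^*\otimes1_j)\big)(t_x\otimes1_{\gamma j}).$$
Summing gives the term involving $f_{x\gamma}$. The term coming from $t_x$ is immediate. Equation (15) follows because Frobenius reciprocity preserves $\|\cdot\|_2$.

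If $\nabla f=0$, then $f_{xU}=1_x\otimes f_U$ for all $x\in X$ and all objects $U$. By induction, $f_U=1_U\otimes f_e$ for tensor words $U$ in $X$. By naturality this holds for all $U$. Since $f_e\in(e,j)$ and $\nabla\mathbf 1=0$, the last assertion follows. $\blacksquare$

Define
$$Z=\{c\in H(Y):u\cdot c=0\text{ whenever }i\in I,\ u\in\mathcal A(i,Y),\ u\cdot D=0\}.$$
This is a closed right $\mathcal M$-submodule. Let $P\in\mathcal M_Y$ be its projection, and let $Z_j=Z\cap H(Y,j)=PH(Y,j)$.

**Lemma 4.** *We have $\tau(P)=1+\beta$, and $Z_j\subseteq\nabla F_j$ for every $j$.*

*Proof.* Under the duality above, $\hat{\mathbf 1}$ corresponds to $\varrho$. By Lemma 3, the annihilator of $\mathcal A(j,Y)\cdot D$ in the dual of $\mathcal A(j,e)$ is spanned by the restriction of $\varrho$. Hence
$$\bigoplus_j\mathcal A(j,Y)\xrightarrow{\ \cdot D\ }\bigoplus_j\mathcal A(j,e)\xrightarrow{\ \varrho\ }\mathbb C\longrightarrow0$$
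is exact. The first two modules are finite sums of projective modules $\mathcal Ap_i$. Extending this sequence to a projective resolution shows that the Ext group defining $\beta$ is $Z/DH(e)$.

Since $I$ is infinite, $\hat{\mathbf 1}\notin H(e)$. So $D$ is injective on $H(e)$, by Lemma 3. As $\dim_{\mathcal M}H(e)=1$, additivity gives $\tau(P)=1+\beta$.

Let $c\in Z_j$. The linear functional $u\cdot D\mapsto\tau(u\cdot c)$ is well defined on $\mathcal A(j,Y)\cdot D$. Extend it to $\mathcal A(j,e)$ and represent the extension by some $\hat f$. Then $\tau(u\cdot c)=\tau(u\cdot D\cdot\hat f)$ for all $u\in\mathcal A(j,Y)$, so $c=\nabla f$. $\blacksquare$

### A trace formula and an energy estimate

Let $E_{\alpha,j}$ be the projection of $H(Y)$ onto the finite-dimensional subspace $(Y\alpha,\alpha j)$. For fixed $\alpha$ it is zero for all but finitely many $j$. Put $E_A=\sum_{\alpha\in A}\sum_jE_{\alpha,j}$.

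**Lemma 5.** *For $T\in\mathcal M_Y$ and $\alpha\in I$,*
$$\sum_jd(j)\operatorname{tr}(E_{\alpha,j}TE_{\alpha,j})=d(\alpha)^2\tau(T).$$

*Proof.* Both sides are normal functionals. We may therefore assume $T=V\in(Y\zeta,\zeta Y)$ with $\zeta\in I$.

Identify $(Y\alpha,\alpha j)$ with $(\bar\alpha Y\alpha,j)$ through $g\mapsto(1_{\bar\alpha}\otimes g)(t_\alpha\otimes1_j)$. By (13), the compression of $V$ becomes composition with
$$\Phi=\sum_{w\in\mathcal B(\zeta\alpha,\alpha)}(1_{\bar\alpha Y}\otimes w^*)(1_{\bar\alpha}\otimes V\otimes1_\alpha)(w'\otimes1_{Y\alpha})\in\operatorname{End}(\bar\alpha Y\alpha),$$
where
$$w'=(1_{\bar\alpha\zeta}\otimes s_\alpha^*)(1_{\bar\alpha}\otimes w\otimes1_{\bar\alpha})(t_\alpha\otimes1_{\bar\alpha})\in(\bar\alpha\zeta,\bar\alpha).$$
The morphism $\Phi$ does not depend on $j$. Decomposing $\bar\alpha Y\alpha$ into simple objects shows that the left side of the lemma equals $\operatorname{Tr}(\Phi)$.

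If $\zeta=e$, then $\Phi=1_{\bar\alpha}\otimes V\otimes1_\alpha$, whose trace is $d(\alpha)^2\tau(V)$. If $\zeta\ne e$, take the partial trace over the last factor $\alpha$. Each summand then contains $(\mathrm{id}\otimes\operatorname{Tr}_\alpha)(w^*)\in(e,\zeta)=0$. So $\operatorname{Tr}(\Phi)=0=\tau(V)$. $\blacksquare$

**Lemma 6.** *Suppose $f\in F_j$, $\nabla f\in H(Y,j)$, and $f_\alpha=0$ for all $\alpha\in A$. Then*
$$\|E_A\nabla f\|^2\le\tfrac12\|\nabla f\|^2 .$$

*Proof.* By (15),
$$\|E_A\nabla f\|^2=\sum_{x\in X}\sum_{\alpha\in A}\sum_{\gamma\notin A}d(\alpha)N_{x\alpha}^\gamma\|f_\gamma\|_2^2 .\tag{16}$$
Let $\gamma\notin A$ and $x\in X$. Let $z\in\operatorname{End}(x\gamma)$ project onto the isotypic components belonging to $A$. Then $zf_{x\gamma}=0$. Moreover $f_\gamma f_\gamma^*\in\operatorname{End}(\gamma)$ is the scalar $\|f_\gamma\|_2^2/d(\gamma)$. Hence
$$d(\gamma)\|f_{x\gamma}-1_x\otimes f_\gamma\|_2^2\ge d(\gamma)\|z(1_x\otimes f_\gamma)\|_2^2=\operatorname{Tr}(z)\|f_\gamma\|_2^2=\sum_{\alpha\in A}d(\alpha)N_{x\gamma}^\alpha\|f_\gamma\|_2^2 .$$
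Sum over $x\in X$ and $\gamma\notin A$, using $N_{x\gamma}^\alpha=N_{\bar x\alpha}^\gamma$ and $\bar X=X$. The result is that $\|(1-E_A)\nabla f\|^2$ is at least (16). $\blacksquare$

### Counting eigenvalues

Let $A'=A\cup\bigcup_{x\in X,\alpha\in A}\operatorname{supp}(x\alpha)$. Conjugation preserves sizes and exchanges left and right neighbourhoods. It therefore suffices to prove the inequality with $A'$ in place of $A^+$.

For a nonempty finite $B\subseteq I$, let $Z_j(B)$ consist of those elements of $Z_j$ that have the form $\nabla f$ with $f|_B=0$. By Lemma 4, its codimension in $Z_j$ is at most
$$n_j(B)=\sum_{\alpha\in B}\dim(\alpha,\alpha j)-\delta_{j,e}.$$
We may subtract $1$ when $j=e$, because $\mathbf 1$ lies in $\ker\nabla$ and has nonzero restriction to $B$. Frobenius reciprocity gives
$$\sum_jd(j)\,n_j(B)=|B|-1.\tag{17}$$

Let $T_j$ be the compression of $E_A$ to $Z_j$. It is a positive contraction of finite rank. By (15), its quadratic form vanishes on $Z_j(A')$. By Lemma 6, its quadratic form is at most $\frac12\|\cdot\|^2$ on $Z_j(A)$. By the min–max principle, $T_j$ has at most $n_j(A')$ nonzero eigenvalues, and at most $n_j(A)$ of them exceed $1/2$. Thus
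$$\operatorname{tr}T_j\le\tfrac12\big(n_j(A')+n_j(A)\big).$$
Multiply by $d(j)$ and sum over $j$. Lemmas 4 and 5 and equation (17) give
$$(1+\beta)|A|=\tau(P)|A|=\sum_jd(j)\operatorname{tr}T_j\le\tfrac12\big(|A'|+|A|\big)-1 .$$
This is the main inequality of Theorem A.

It follows that $\kappa_X\ge1+2\beta$ for every $X$, and Proposition 1 gives the three uniform bounds. For the free group of rank $k$ we have $\beta=k-1$, and the standard generating set has $\omega_X=2k-1$. So $\kappa_X=\omega_X=1+2\beta$, and Proposition 1 shows that all three bounds are attained. $\blacksquare$
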